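\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hk}{\hat k}
\newcommand{\hs}{\hat\sigma}

\begin{document}

\title{A Uniform Bound on the Degenerate Depths \\ for High-Frequency Instabilities of Stokes Waves \\ Via a Reduced Collision Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Away from the origin, the spectrum of a Stokes wave of small amplitude $\e$ on water of depth $h$ can leave the imaginary axis near a sequence of eigenvalue collisions indexed by $p\ge2$. Berti, Corsi, Maspero and Ventura showed that the $p$-th collision produces an isola of unstable spectrum with leading-order growth rate $|\beta_p(h)|\e^p$, unless $h$ is a zero of $\beta_p$. They conjectured that each $\beta_p$ has finitely many zeros, and proved this for $p\le4$. We prove the conjecture for every $p$ and find the deep-water asymptotics of $\beta_p$ in closed form. Our main result is stronger: there is a single depth $h_0$ beyond which none of the functions $\beta_p$ vanishes. For each $h\ge h_0$ we also determine the size of $\beta_p(h)$ as $p\to\infty$, up to a bounded factor. The proofs use the fact that, up to a very small error, the dispersion relation of the colliding modes is a polynomial in their intrinsic frequency. The resulting collision condition turns the computation of $\beta_p$ into a scalar recurrence with positive weights.
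\end{abstract}

\section{Introduction}

We consider the high-frequency instabilities of small-amplitude Stokes waves. These are the periodic traveling waves of the two-dimensional irrotational gravity water wave problem on a layer of finite depth $h$. With gravity equal to $1$ and period $2\pi$, the wave of amplitude $\e$ has elevation $\e\cos x+O(\e^2)$ and speed $c_\e=c+O(\e^2)$. We write
\begin{equation}
q=e^{-2h},\qquad c^2=\tanh h=\frac{1-q}{1+q},\qquad \Omega(\kappa)=\sqrt{\kappa\tanh(h\kappa)}\, .
\label{DR}
\end{equation}
At zero amplitude the spectrum of the linearized problem is purely imaginary. For each integer $p\ge2$, two nonzero eigenvalues of opposite Krein signature collide, with wave numbers that differ by $p$. Such a collision is necessary for a Hamiltonian-Hopf bifurcation \cite{MS}, but it is not sufficient.

Deconinck and Oliveras \cite{DO} computed the small closed curves of unstable spectrum, called isolas, that emerge from these collisions. Formal expansions for $p=2,3$ are found in \cite{CDT}. The first isola was established rigorously in \cite{HY} in finite depth and in \cite{BMV} in infinite depth. More recent work covers three-dimensional perturbations \cite{BMR} and constant vorticity \cite{HHY}.

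The closest work to ours is that of Berti, Corsi, Maspero and Ventura. In \cite{BCMV} they construct, for every $p\ge2$, an analytic function $\beta_p(h)\not\equiv0$, denoted there by $\beta_1^{(p)}$. If $\beta_p(h)\ne0$, the $p$-th isola exists and its growth rate is $|\beta_p(h)|\e^p+O(\e^{p+2})$. The zeros of $\beta_p$, called \emph{degenerate depths}, have to be excluded from their theorem. Such depths do occur. The numerical values in \cite{BCMV} are $1.849$ for $p=2$, $0.821$ for $p=3$, and $0.567$ and $1.256$ for $p=4$. Large depths are delicate, because the $3^{p-1}$ terms in their formula for $\beta_p$ cancel exactly at $h=\infty$. In \cite{BCMV2} the same authors prove, with the help of computer algebra, that as $h\to\infty$
\begin{equation}
\beta_2\sim\frac{3\sqrt3}{64}\,e^{-h/2},\qquad
\beta_3\sim\frac{2\sqrt2}{3}\,e^{-2h},\qquad
\beta_4\sim-\frac{5\sqrt5}{8\sqrt3}\,e^{-2h}.
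\label{known}
\end{equation}
They leave the asymptotics for $p>4$ open. Both papers conjecture that every $\beta_p$ has only finitely many zeros.

We settle both questions. Theorem~\ref{th:fixed} shows that for every $p\ge4$
\[
\beta_p(h)=(-1)^{p-1}\,\frac{(p+1)\sqrt{p^2-1}}{4\,(p-1)!}\;e^{-2h}+O_p(e^{-4h}),
\]
and the conjecture follows. This still allows the degenerate depths of all the collisions together to be dense in $(0,\infty)$. Our main result, Theorem~\ref{th:uniform}, shows that they form a bounded set: there is an $h_0$ such that
\[
\beta_p(h)\ne0\qquad\text{for all } p\ge2 \text{ and all } h\ge h_0 .
\]
Thus the theorem of \cite{BCMV} holds on $[h_0,\infty)$ without an exceptional set. To our knowledge no interval of depths with this property was known. Finally, Theorem~\ref{th:rate} shows that the factorial decay in $p$ seen above does not persist at a fixed depth $h\ge h_0$. There $|\beta_p(h)|$ is comparable to $\Lambda(h)^{-p}$, where $\Lambda(h)=2h+O(\log h)$ is given by an integral.

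Our collision relation resembles that of Koll\'ar, Deconinck and Trichtchenko \cite{KDT}. For scalar equations with a polynomial dispersion relation they express the collision of two wave numbers $a,b$ through $a-b$ and $\gamma=ab/(a-b)^2$, and they show that opposite signatures correspond to $\gamma\in[-1/4,0)$. The relation \eqref{DR} is not polynomial. However, at the wave numbers that matter here, $\kappa$ is very nearly the square of the intrinsic frequency, and the colliding values of that frequency have $\gamma$ in the same interval. Besides locating the collision, this quadratic relation factors the denominators of all $p-1$ modes lying between the colliding pair. These denominators have one sign, which lets us control all collisions at once.

Three ingredients come from earlier work. The principle that $\beta_p$ depends only on the highest harmonic at each order of the Stokes expansion is from \cite{BCMV}. He and Cao \cite{HC} replace $|D|$ by $D$ and pass to a coordinate with constant transport speed in their study of simple eigenvalues in infinite depth. We take the same two steps. The Lambert function, which describes the highest harmonics at $q=0$, is known in the theory of deep-water waves, see \cite{Us}.

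Our results concern the leading coefficients $\beta_p$, and the admissible amplitudes depend on $p$ and $h$, as in \cite{BCMV}. We do not compute the smallest possible $h_0$. We also do not address the second conjecture of \cite{BCMV}, on the size of an isola at a degenerate depth.

\section{General Setting}

We use the formulation of \cite{BMV3,BCMV}.

\subsection{Stokes waves in conformal variables}

The fluid domain is the conformal image of a strip $-d<\operatorname{Im}w<0$, where $d=h+O(\e^2)$. Let $z(u)=x(u)+iy(u)$ be the resulting parametrization of the surface, and let $D=-i\partial_u$. The function $y=\e\cos u+O(\e^2)$ is even and $2\pi$-periodic, and $y$, $d$ and $c_\e$ are analytic in $\e$. We have
\begin{equation}
\bar z'=1+(K+D)y,\qquad z'=1+(K-D)y,
\label{zprime}
\end{equation}
where $K=D\coth(dD)$ on nonzero Fourier modes and $K1=0$. In the moving frame the complex potential is $-c_\e w$. Bernoulli's law states that
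\begin{equation}
\frac{c_\e^2}{|z'|^2}+2y=\text{const},\qquad\text{that is,}\qquad c_\e^2\,D\frac1{|z'|^2}=z'-\bar z'.
\label{Bern}
\end{equation}

\subsection{Floquet theory}

In terms of the good unknown and the variable $u$, perturbations with Floquet exponent $\mu$ are governed by the operator
\begin{equation}
\cL_{\mu,\e}=\begin{pmatrix} i(D+\mu)\circ V & (D+\mu)\tanh\big(d(D+\mu)\big)\\ -A & iV(D+\mu)\end{pmatrix}
\label{Lop}
\end{equation}
on $2\pi$-periodic functions, with domain $H^1\times H^1$. If $(v_1,v_2)$ is the fluid velocity at the surface in the moving frame, then $V=-v_1/x'$ and $A=(1+v_1\partial_xv_2)/x'$. These are the functions $\mathtt c_{\mathtt h}+p_\e$ and $1+a_\e$ of \cite{BCMV}. Since $v_1+iv_2=-c_\e z'/|z'|^2$,
\begin{equation}
V=\frac{c_\e}{|z'|^2},\qquad A=\frac{1+V(Vy')'}{x'} .
\label{VA}
\end{equation}
Both functions are real and even. The product $|z'|^2A$ is the analogue of the quantity $A_1$ of Wu \cite{Wu}. The following expression for it makes the cancellation at $h=\infty$ visible.

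\begin{lemma}\label{lem:A}
$\displaystyle |z'|^2A=z'+\frac{c_\e^2}{|z'|^2}\,\frac{Dz'}{z'}$.
\end{lemma}

\begin{proof}
Define $\tilde A$ by $i+V(Vz')'=i\tilde Az'$. Using $Vz'=c_\e/\bar z'$ and then \eqref{Bern},
\[
|z'|^2\tilde A=\bar z'-\frac{c_\e^2}{|z'|^2}\frac{D\bar z'}{\bar z'}=z'+\frac{c_\e^2}{|z'|^2}\frac{Dz'}{z'} .
\]
The last two expressions are complex conjugates, so $\tilde A$ is real. The imaginary part of its defining equation then gives $\tilde A=A$.
\end{proof}

\subsection{Collisions of eigenvalues. Isolas}

At $\e=0$ the eigenvalues are $i(c\kappa\pm\Omega(\kappa))$, $\kappa\in\mu+\mathbb Z$. For $p\ge2$ let $k>0$ be the unique solution of
\begin{equation}
\Omega(k)+\Omega(k+p)=cp .
\label{collision}
\end{equation}
Put $\Omega_0=\Omega(k)$ and $\Omega_p=\Omega(k+p)$. The $p$-th collision takes place at $i\omega_*$, where $\omega_*=ck+\Omega_0=c(k+p)-\Omega_p$. We rely on the following results, see \cite[Theorem 1.2 and Section 1.2]{BCMV}.

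\begin{proposition}[\cite{BCMV}]\label{prop:BCMV}
Let $p\ge2$ and $h>0$.
\begin{itemize}
\item[(i)] The eigenvalue $i\omega_*$ of $\cL_{k,0}$ is exactly double, with eigenvectors
\[
f^+=\frac{e^{ipu}}{\sqrt{2\Omega_p}}\binom{-\Omega_p}{i},\qquad f^-=\frac1{\sqrt{2\Omega_0}}\binom{-i\Omega_0}{1}.
\]
\item[(ii)] For $(\mu,\e)$ near $(k,0)$ these vectors continue analytically to a basis of an invariant subspace of $\cL_{\mu,\e}$. In this basis the operator has the matrix
$\left(\begin{smallmatrix} i\alpha_+&\beta\\ \beta&i\alpha_-\end{smallmatrix}\right)$, with $\alpha_\pm$ and $\beta$ real. On an analytic curve $\mu=\mu_0(\e)$ with $\mu_0(0)=k$, one has $\alpha_+=\alpha_-$ and $\beta=\beta_p(h)\e^p+O(\e^{p+1})$.
\item[(iii)] The function $\beta_p$ is real analytic on $(0,\infty)$, and $\beta_p(h)\to-\infty$ as $h\to0^+$.
\item[(iv)] If $\beta_p(h)\neq0$, then for small $\e>0$ the spectrum near $i\omega_*$ contains an isola, on which the largest real part is $|\beta_p(h)|\e^p+O(\e^{p+2})$.
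\end{itemize}
\end{proposition}

\section{The Highest Harmonics of the Stokes Wave}

Call a series $f=\sum_{\ell\ge0}\e^\ell f^{(\ell)}(u)$ \emph{graded} if each $f^{(\ell)}$ is a trigonometric polynomial of degree at most $\ell$. Its \emph{leading part} is the power series $f^\sharp(\xi)$ whose $\ell$-th coefficient is the coefficient of $e^{i\ell u}$ in $f^{(\ell)}$. One may think of $\xi$ as $\e e^{iu}$.

Graded series form an algebra, and $f\mapsto f^\sharp$ respects sums, products and reciprocals. A Fourier multiplier that depends analytically on $\e$ acts on leading parts through its symbol at $\e=0$. In particular $D$ acts as $\xi\partial_\xi$, which we again denote by $D$.

\begin{lemma}\label{lem:lead}
The functions $z'$, $\bar z'$, $V$ and $A$ are graded. Let $X=(\bar z')^\sharp$, $Y=(z')^\sharp$, $J=XY$ and $N=JA^\sharp$. Then $V^\sharp=c/J$ and
\begin{gather}
X=1+\frac{\xi}{1-q}+O(\xi^2),\qquad Y(\xi)=X(q\xi),\qquad c^2D\frac1J=Y-X,\label{XY}\\
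N=Y+\frac{c^2}{J}\frac{DY}{Y}.\label{N}
\end{gather}
There are $r,q_1>0$ such that $X,Y,J,N$ are analytic in the complex variables $|\xi|\le r$, $|q|\le q_1$, and differ from $1$ by at most $1/2$ there.
\end{lemma}

\begin{proof}
Suppose that $y$ is graded up to order $\ell-1$, where $\ell\ge2$. For $|n|>\ell$, the coefficient of $\e^\ell e^{inu}$ in the first equation of \eqref{Bern} is $2(1-c^2n\coth nh)$ times the $n$-th Fourier coefficient of $y^{(\ell)}$. This factor is nonzero for $|n|\ge2$. Hence $y$ is graded, and so are the other functions.

The first two relations in \eqref{XY} follow from \eqref{zprime}, because $(\coth h+1)/2=1/(1-q)$ and $(\coth nh-1)/(\coth nh+1)=q^n$. The third relation and \eqref{N} are the leading parts of \eqref{Bern} and of Lemma~\ref{lem:A}.

For convergence, write the third relation as $c^2(J^{-1}-1)+D^{-1}(X-Y)=0$. Substitute $1+\rho\xi/(1-q)+\sum_{n\ge2}g_n\xi^n$ for $X$, with $(g_n)\in\ell^1$. The coefficient of $\xi$ vanishes identically. The linearization at $\rho=0$, $g=0$ multiplies $g_n$ by $(1-q^n)/n-c^2(1+q^n)$, which is bounded away from $0$ for $n\ge2$ and small $|q|$. The implicit function theorem gives a solution that is analytic in $(\rho,q)$ near $0$. The same multipliers show that the formal solution is unique, so this solution is $X(\rho\xi)$. Setting $\xi=1$ proves the last claim.
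\end{proof}

We now introduce the variable in which the transport speed is constant:
\begin{equation}
\tau=\xi\exp\int_0^\xi\big(J(s)-1\big)\frac{ds}{s},\qquad \Theta=\tau\partial_\tau,\qquad\text{so that}\quad D=J\Theta .
\label{tau}
\end{equation}
By \eqref{XY}, the functions $\xi$ and $v=1/J$ of $\tau$ satisfy
\begin{equation}
\Theta\xi=v\xi,\qquad c^2\,\Theta v=vY-\frac1Y .
\label{ODE}
\end{equation}
At $q=0$ we have $Y=1$, $c=1$ and $v=1-\tau+O(\tau^2)$. Hence $v=1-\tau$ and $\xi=\tau e^{-\tau}$. Since $Y=1+q\xi+O(q^2)$, formula \eqref{N} gives $N=1+q\,\tau(2-\tau)e^{-\tau}+O(q^2)$.

It is convenient to change the sign of $\tau$. We put $t=-\tau$ and define $U(t)=1-N$. For a power series $f(t)$ we write $f_n$ for the coefficient of $t^n$. Then $U_0=0$, and near $t=0$
\begin{equation}
U=qF+O(q^2),\qquad F(t)=t(2+t)e^t,\qquad F_n=\frac{n+1}{(n-1)!}\quad(n\ge1).
\label{UF}
\end{equation}
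Estimates of the remainder in \eqref{UF} that are uniform in $n$ are given in the Appendix.

\section{Reduction of the Isola Coefficient to a Recurrence}

\subsection{A triangular problem}

Let $\sigma=-\Omega_0/c$. The intrinsic frequencies $c\kappa-\omega_*$ of the two colliding modes are $c\sigma=-\Omega_0$ and $c(\sigma+p)=\Omega_p$. On power series in $\xi$ define
\begin{equation}
P=\nabla\,\frac{c^2}{JN}\,\nabla-\Omega(D+k)^2,\qquad \nabla=D+k-(k-\sigma)J .
\label{P}
\end{equation}
The matrix $(P_{ij})$ of $P$ in the basis $\xi^j$ is lower triangular, with $P_{jj}=c^2(\sigma+j)^2-\Omega(k+j)^2$. By Proposition~\ref{prop:BCMV}(i), this expression vanishes at $j=0$ and $j=p$, and at no other integer. Set
\begin{equation}
B=\sum_{l=1}^p\ \sum_{0=j_0<j_1<\dots<j_l=p}(-1)^{l-1}\,\frac{P_{j_lj_{l-1}}\cdots P_{j_1j_0}}{P_{j_1j_1}\cdots P_{j_{l-1}j_{l-1}}}\, .
\label{B}
\end{equation}
Forward substitution shows that there is a series $\psi=1+O(\xi)$ with
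\begin{equation}
P\psi=B\,\xi^p+O(\xi^{p+1}).
\label{obstruction}
\end{equation}

\begin{proposition}\label{prop:B}
For all $p\ge2$ and $h>0$, $\ \beta_p(h)=B/\big(2\sqrt{\Omega_0\Omega_p}\big)$.
\end{proposition}

\begin{proof}
Let $(\eta,\varphi)$ be an eigenvector of \eqref{Lop} with eigenvalue $i\omega$. Eliminating $\eta$ by means of the second row gives $\cP\varphi=0$, where $\cP:H^1\to H^{-1}$ is
\[
\cP=\Big(D+\mu-\frac\omega V\Big)\frac{V^2}{A}\Big(D+\mu-\frac\omega V\Big)-(D+\mu)\tanh\big(d(D+\mu)\big).
\]
Let $\Pi$ be the projection on the Fourier modes $0$ and $p$, and let $\Pi'=1-\Pi$. At $(\omega,\mu,\e)=(\omega_*,k,0)$ the operator $\cP$ is diagonal and $\Pi'\cP\Pi'$ is invertible on the range of $\Pi'$. Near this point $\cP\varphi=0$ therefore implies $M\Pi\varphi=0$, with the analytic $2\times2$ matrix
\[
M=\Pi\cP\Pi-\Pi\cP\Pi'\,(\Pi'\cP\Pi')^{-1}\,\Pi'\cP\Pi .
\]
Since $V$ and $A$ are real and even, $M$ is symmetric, and it is real for real arguments. At the base point $\partial_\omega M_{00}=2\Omega_0$.

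The coefficient of $\e^\ell$ in $\cP$ shifts Fourier indices by at most $\ell$. Expand the inverse in a Neumann series about $\e=0$. Then $M_{p0}$ is divisible by $\e^p$, and only products of maximal shifts contribute to the coefficient of $\e^p$. At $(\omega_*,k)$ these shifts are the entries of $P$, by Lemma~\ref{lem:lead} and $\omega_*/c=k-\sigma$. Hence $M_{0p}=M_{p0}=\e^p(B+o(1))$ as $(\omega,\mu,\e)\to(\omega_*,k,0)$.

Take $\mu=\mu_0(\e)$. By Proposition~\ref{prop:BCMV}(ii), the sum of the two basis vectors is an eigenvector with $\omega=\alpha_+-i\beta$. The Fourier coefficients of its second component satisfy $\varphi_p/\varphi_0=i\sqrt{\Omega_0/\Omega_p}+o(1)$. The imaginary part of $M_{00}+M_{0p}\varphi_p/\varphi_0=0$ reads
\[
-\beta\,(2\Omega_0+o(1))+\e^p\big(B\sqrt{\Omega_0/\Omega_p}+o(1)\big)=0 .
\]
Divide by $\e^p$ and let $\e\to0$.
\end{proof}

\subsection{The reduced collision relation}

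From now on $p\ge4$ and $q$ is small, unless stated otherwise. The wave numbers $k,\dots,k+p$ are of order $p^2$, and $\Omega(\kappa)^2=\kappa+O(\kappa q^\kappa)$. We replace $\Omega(\kappa)^2$ by $\kappa$ in the problem for the perturbation, while keeping the exact dependence of the Stokes wave on $h$.

After this replacement, a mode with intrinsic frequency $cs$ has wave number $c^2s^2$, and its frequency in the moving frame is the polynomial $c(c^2s^2-s)$. Two modes $s=\hs$ and $s=\hs+p$ collide exactly when $2\hs+p=c^{-2}$. In the variable of \cite{KDT} this gives
\begin{equation}
\gamma:=\frac{\hs(\hs+p)}{p^2}=-\frac14+\frac1{4c^4p^2}\in\Big(-\frac14,\,0\Big).
\label{gamma}
\end{equation}
Let $\hk=c^2\hs^2$. The collision condition is equivalent to the factorization
\begin{equation}
c^2(\hs+j)^2-(\hk+j)=c^2j(j-p)\qquad\text{for all } j .
\label{factor}
\end{equation}
For $0<j<p$ the right side is negative, and \eqref{factor} yields
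\begin{equation}
w_j:=\frac{\hk+j}{c^2j(p-j)}=1+\frac{(\hs+j)^2}{j(p-j)}\ \ge\ 1 .
\label{weights}
\end{equation}
We define the polynomial $\zeta(t)=\sum_{j<p}\zeta_jt^j$ recurrently by
\begin{equation}
\zeta_0=1,\qquad \zeta_j=w_j\,(U\zeta)_j=w_j\sum_{i<j}U_{j-i}\zeta_i\quad(0<j<p).
\label{rec}
\end{equation}

\begin{theorem}\label{th:reduction}
There are $C,q_2>0$ such that for all $p\ge4$ and $0<q\le q_2$,
\[
|\beta_p(h)-\hat\beta_p(h)|\le(Cq)^{p^2/8},\qquad\text{where}\quad
\hat\beta_p=(-1)^{p-1}\,\frac{cp\sqrt{-\gamma}}{2}\,(U\zeta)_p .
\]
\end{theorem}

\begin{proof}
Let $\hat P$ be the operator \eqref{P} with $k$, $\sigma$ and $\Omega(D+k)^2$ replaced by $\hk$, $\hs$ and $D+\hk$. Its diagonal is \eqref{factor}. Define $\hat B$ by \eqref{B} with $\hat P$ in place of $P$, and let $\psi$ be the corresponding series in \eqref{obstruction}. By Proposition~\ref{prop:B} and Lemma~\ref{lem:compare} in the Appendix, it suffices to prove
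\begin{equation}
\hat B=(-1)^pc^2p^2\gamma\,(U\zeta)_p .
\label{hatB}
\end{equation}

Write $\psi=(\tau/\xi)^{\hk}g$, where $g=1+O(\tau)$. Since $D\log(\tau/\xi)=J-1$, conjugation by $(\tau/\xi)^{\hk}$ turns $D+\hk$ into $J(\Theta+\hk)$, and $\nabla$ into $J(\Theta+\hs)$. Thus \eqref{obstruction} becomes
\[
c^2(\Theta+\hs)\frac1N(\Theta+\hs)g-(\Theta+\hk)g=\hat B\tau^p+O(\tau^{p+1}).
\]
Define $Z=1+O(\tau)$ by $(\Theta+\hs)g=\hs NZ$, and apply $(\Theta+\hs)/\hs$ to both sides. The left side becomes $c^2(\Theta+\hs)^2Z-(\Theta+\hk)(NZ)$. Using $N=1-U$, $t=-\tau$ and \eqref{factor}, we obtain
\[
c^2\,\Theta(\Theta-p)Z+(\Theta+\hk)(UZ)=(-1)^p\,\frac{\hs+p}{\hs}\,\hat B\,t^p+O(t^{p+1}).
\]
The coefficients of $t^j$ with $0<j<p$ give \eqref{rec}, so $Z_j=\zeta_j$ for $j<p$. The coefficient of $t^p$ gives \eqref{hatB}, because $U_0=0$ and $\hk+p=c^2(\hs+p)^2$.
\end{proof}

\section{A Fixed Collision in the Deep-Water Limit}

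For fixed $p$, the leading term of the recurrence can be read off directly.

\begin{theorem}\label{th:fixed}
For every $p\ge4$, as $h\to\infty$,
\begin{equation}
\beta_p(h)=(-1)^{p-1}\,\frac{(p+1)\sqrt{p^2-1}}{4\,(p-1)!}\;e^{-2h}+O_p(e^{-4h}).
\label{asym}
\end{equation}
For every $p\ge2$ the function $\beta_p$ has finitely many zeros in $(0,\infty)$. For every odd $p\ge3$ it has at least one.
\end{theorem}

\begin{proof}
By \eqref{UF} and \eqref{rec}, $\zeta_j=O_p(q)$ for $j\ge1$, and so $(U\zeta)_p=qF_p+O_p(q^2)$. By \eqref{gamma}, $cp\sqrt{-\gamma}=\frac12\sqrt{p^2-1}+O_p(q)$. Since $p^2/8\ge2$, Theorem~\ref{th:reduction} gives \eqref{asym}.

By \eqref{asym}, or by \eqref{known} if $p=2,3$, the function $\beta_p$ has no zeros for large $h$. By Proposition~\ref{prop:BCMV}(iii) it is analytic and has no zeros for small $h$. Hence it has finitely many zeros. For odd $p$ it is negative near $0$ and positive near $\infty$.
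\end{proof}

For $p=4$ the constant in \eqref{asym} is $-5\sqrt{15}/24$. This equals the value in \eqref{known}, which was found by a different method.

Finiteness alone can also be deduced from Proposition~\ref{prop:BCMV}(iii) and Wilkie's o-minimality theorem \cite{Wi}, because Proposition~\ref{prop:B} shows that $\beta_p$ is definable in the real exponential field. That argument gives neither \eqref{asym} nor any bound on the location of the zeros.

\section{All Collisions at a Fixed Depth}

The expansion \eqref{asym} is not uniform in $p$. At a fixed depth its leading term is eventually negligible, as Theorem~\ref{th:rate} will show. To treat all $p$ together we compare the remainder in \eqref{UF} with the powers of its leading term
\[
W=qF .
\]
Write $f\ll g$ if $|f_n|\le g_n$ for all $n$. Lemma~\ref{lem:dom} in the Appendix states that for all sufficiently small $q>0$,
\begin{equation}
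U-W\ \ll\ \sum_{l\ge1}8^{-l}W^l .
\label{dom}
\end{equation}
Because $w_j\ge1$, the recurrence \eqref{rec} itself generates these powers, with positive signs and with larger coefficients.

\subsection{Absence of degenerate depths}

\begin{theorem}\label{th:uniform}
There is an $h_0<\infty$ such that for every $h\ge h_0$,
\[
\beta_2(h)>0\qquad\text{and}\qquad(-1)^{p-1}\beta_p(h)>0\quad\text{for all }p\ge3 .
\]
Consequently, for every $h\ge h_0$ and every $p\ge2$, the $p$-th isola exists for all sufficiently small $\e>0$, and its growth rate is of exact order $\e^p$.
\end{theorem}

\begin{proof}
The cases $p=2,3$ follow from \eqref{known}. Let $p\ge4$, and let $q$ be so small that \eqref{dom} holds. We prove by induction that
\begin{equation}
\zeta_i>0\quad\text{and}\quad (W\zeta)_i\le2\zeta_i\qquad(0\le i<p).
\label{ind}
\end{equation}
This holds for $i=0$, since $W_0=0$. Let $1\le j\le p$ and assume \eqref{ind} for $i<j$. For $l\ge2$,
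\[
(W^l\zeta)_j=\sum_{i<j}(W^{l-1})_{j-i}\,(W\zeta)_i\le2\,(W^{l-1}\zeta)_j .
\]
Hence $(W^l\zeta)_j\le2^{l-1}(W\zeta)_j$ for all $l\ge1$. By \eqref{dom},
\begin{equation}
(U\zeta)_j\ge\Big(1-\sum_{l\ge1}8^{-l}2^{l-1}\Big)(W\zeta)_j\ge\frac12(W\zeta)_j\ge\frac12\,qF_j>0 .
\label{lower}
\end{equation}
If $j<p$, then $\zeta_j\ge(U\zeta)_j$ by \eqref{weights}. This gives \eqref{ind} for $i=j$ and completes the induction.

For small $q$ we have $cp\sqrt{-\gamma}=\frac12\sqrt{c^2p^2-c^{-2}}\ge1$. Thus \eqref{lower} with $j=p$ yields
\[
(-1)^{p-1}\hat\beta_p\ge\frac{qF_p}{4}\ge\frac{5q}{p!}.
\]
On the other hand, $p^2/8-1\ge p^2/16$ and $p!\le2^{p^2}$. If $C^2q\le2^{-16}$, the error in Theorem~\ref{th:reduction} is therefore at most $q\,(C^2q)^{p^2/16}\le q/p!$. None of the smallness conditions on $q$ depends on $p$. So there is an $h_0$ with
\begin{equation}
\frac45\le\frac{\beta_p(h)}{\hat\beta_p(h)}\le\frac65\qquad\text{for all }p\ge4,\ h\ge h_0 .
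\label{ratio}
\end{equation}
This proves the claim about signs. The last statement follows from Proposition~\ref{prop:BCMV}(iv).
\end{proof}

\subsection{Decay along the sequence of collisions}

Fix $h\ge h_0$, and define $R_*>0$ by $W(R_*)=2$. By \eqref{dom}, $U$ is analytic on a neighborhood of the disc $|t|\le R_*$. On $[0,R_*]$ it satisfies
\begin{equation}
|U-W|\le\tfrac16W,\qquad |U'-W'|\le\tfrac29W' ,
\label{UW}
\end{equation}
because $\sum8^{-l}2^{l-1}=\frac16$ and $\sum l\,8^{-l}2^{l-1}=\frac29$. Thus $U'>0$ there and $U(R_*)>1$. Let $T:[0,1]\to[0,R_*)$ be the inverse function of $U$, and set
\begin{equation}
\Lambda(h)=\exp\int_0^1\log T\big(4x(1-x)\big)\,dx .
\label{Lambda}
\end{equation}

\begin{theorem}\label{th:rate}
For every $h\ge h_0$ there is a constant $C_h$ such that
\[
C_h^{-1}\Lambda(h)^{-p}\le|\beta_p(h)|\le C_h\,\Lambda(h)^{-p}\qquad\text{for all }p\ge2 .
\]
Moreover, $\Lambda(h)=2h+O(\log h)$ as $h\to\infty$.
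\end{theorem}

\begin{proof}
By Theorem~\ref{th:uniform} we may assume $p\ge4$. The factor $cp\sqrt{-\gamma}$ is comparable to $p$. In view of \eqref{ratio}, the first claim amounts to
\begin{equation}
\log(U\zeta)_p=-\log p-p\log\Lambda+O_h(1).
\label{goal}
\end{equation}

\medskip\noindent
{\bf Step 1: an exact identity.} For $0\le j<p$ let $\zeta^{[j]}=\sum_{i\le j}\zeta_it^i$. For a series $f$ with $f_0=0$, let $t^{j+1}\Psi_j[f](t)$ be the sum of the terms of degree greater than $j$ in $f\zeta^{[j]}$. Then $\Psi_j[f](0)=(f\zeta)_{j+1}$. Write $\Psi_j=\Psi_j[U]$. For $0<j<p$, the definition and \eqref{rec} give
\[
t\,\Psi_j(t)-\Psi_{j-1}(t)=\zeta_jU(t)-(U\zeta)_j=\zeta_j\big(U(t)-1/w_j\big).
\]
With $t_j=T(1/w_j)$ it follows that
\begin{equation}
\Psi_{j-1}(t_j)=t_j\,\Psi_j(t_j)\qquad(0<j<p).
\label{flux}
\end{equation}

\medskip\noindent
{\bf Step 2: bounds for $\Psi_j$.} Let $l\ge2$. By \eqref{ind}, the terms of degree at most $j$ in $W^{l-1}\zeta^{[j]}$ are majorized by $2^{l-1}\zeta^{[j]}$. Hence
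\[
\Psi_j[W^l]\ll2^{l-1}\Psi_j[W]+W\,\Psi_j[W^{l-1}].
\]
By induction, $\Psi_j[W^l]\le l\,2^{l-1}\Psi_j[W]$ on $[0,R_*]$. Then \eqref{dom} gives
\[
\big|\Psi_j(t)-\Psi_j[W](t)\big|\le\tfrac29\,\Psi_j[W](|t|)\qquad(|t|\le R_*).
\]
The ratio $F_{n+1}/F_n=(n+2)/(n(n+1))$ is decreasing, so $F_{n+m}\le F_nF_{m+1}/F_1$ for $n\ge1$, $m\ge0$. Therefore
\[
(W\zeta)_{j+1}\le\Psi_j[W](t)\le\frac{F(t)}{2t}\,(W\zeta)_{j+1}\qquad(t>0).
\]
Thus $\Psi_j/(W\zeta)_{j+1}$ is at least $7/9$ on $[0,R_*]$, and it is $O_h(1)$ on the disc $|t|\le R_*$. By Cauchy's estimate, $\log\Psi_j$ is Lipschitz on $[0,T(1)]$, with a constant independent of $j$ and $p$.

\medskip\noindent
{\bf Step 3: summation.} Put $t_0=t_p=0$ and $x_j=j/p$. Since $\hk+j=c^2p^2/4+O(p)$,
\begin{equation}
1/w_j=4x_j(1-x_j)\,e^{O(1/p)}\qquad(0<j<p).
\label{wx}
\end{equation}
Hence $|t_{j+1}-t_j|=O_h(1/p)$ for $0\le j<p$. By \eqref{flux} and Step 2,
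\[
\log\frac{(U\zeta)_p}{U_1}+\sum_{j=1}^{p-1}\log t_j=\sum_{j=0}^{p-1}\big[\log\Psi_j(t_{j+1})-\log\Psi_j(t_j)\big]=O_h(1).
\]
The function $G(s)=\log(T(s)/s)$ is $C^1$ on $[0,1]$. Using \eqref{wx} and comparing a Riemann sum with its integral, we find
\[
\sum_{j=1}^{p-1}\log t_j=\log\frac{4^{p-1}(p!)^2}{p^{2p}}+p\int_0^1G\big(4x(1-x)\big)\,dx+O_h(1).
\]
By Stirling's formula the first term is $\log p+p(\log4-2)+O(1)$. Since $\int_0^1\log(4x(1-x))\,dx=\log4-2$, the sum equals $\log p+p\log\Lambda+O_h(1)$. This proves \eqref{goal}.

\medskip\noindent
{\bf Step 4: the size of $\Lambda$.} Let $L=2h\ge3$. Since $W(L)=L(L+2)>2$, we have $T(s)\le L$. By \eqref{UW}, $s\le\frac76W(T(s))\le2L\,T(s)\,e^{T(s)-L}$. It follows that
\[
T(s)\ge L-\log(2L^2/s)\qquad\text{and}\qquad T(s)\ge s/(2L).
\]
In \eqref{Lambda} we use the first bound where $4x(1-x)\ge1/L$, and the second bound on the remaining set, which has measure $O(1/L)$. This gives $\log(\Lambda/L)=O(L^{-1}\log L)$, as claimed.
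\end{proof}

\section*{Appendix}

Below, $C$ denotes absolute constants that may change from line to line.

\begin{lemma}\label{lem:compare}
Let $\hat B$ be as in the proof of Theorem~\ref{th:reduction}. There is a $q_2>0$ such that for all $p\ge4$ and $0<q\le q_2$,
\[
\left|\frac{B}{2\sqrt{\Omega_0\Omega_p}}-\frac{\hat B}{2cp\sqrt{-\gamma}}\right|\le(Cq)^{p^2/8}.
\]
\end{lemma}

\begin{proof}
Since $\Omega(\kappa)\le\sqrt\kappa$, equation \eqref{collision} gives $\sqrt{k+p}+\sqrt k\ge cp$, and hence $\sqrt{k+p}-\sqrt k\le1/c$. For small $q$ and all $p\ge4$ it follows that
\[
\sqrt k\ge\frac12\Big(cp-\frac1c\Big)\ge\frac p2\Big(c-\frac1{4c}\Big)\ge\frac p{\sqrt8}.
\]
As $k\ge1$, we also have $c^2k\le\Omega_0^2\le c^2p^2/4$. So $p^2/8\le k\le p^2/4$.

Let $\theta=q^{p^2/8}$ and $e_j=k+j-\Omega(k+j)^2$. For $0\le j\le p$ we have $0\le e_j\le2(k+p)q^k\le Cp^2\theta$. The relations $c^2\sigma^2=k-e_0$ and $c^2(\sigma+p)^2=k+p-e_p$ give
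\[
\sigma-\hs=\frac{e_0-e_p}{2c^2p},\qquad k-\hk=c^2(\sigma^2-\hs^2)+e_0 .
\]
Both differences are at most $Cp^2\theta$ in modulus.

By Lemma~\ref{lem:lead}, the Taylor coefficients of $J$ and $1/(JN)$ of order at most $p$ are bounded by $C^p$. Hence, for $0\le j\le i\le p$,
\[
|P_{ij}|+|\hat P_{ij}|\le C^p,\qquad |P_{ij}-\hat P_{ij}|\le C^p\theta .
\]
Likewise, $\Omega_0\Omega_p=-c^2\sigma(\sigma+p)$ differs from $-c^2p^2\gamma$ by at most $C^p\theta$. Choose $q_2$ so that for all $p\ge4$ we have $C^p\theta\le1$, $-c^2p^2\gamma\ge2$, and $|\hat P_{jj}|=c^2j(p-j)\ge2$ for $0<j<p$. Then every factor in a denominator of the two expressions being compared has modulus at least $1$.

The sum \eqref{B} has $2^{p-1}$ terms. Including the normalization, each is a product of at most $2p$ factors. Replacing the factors one at a time bounds the total difference by $2^{p-1}\cdot2p\cdot(C^p)^{2p}\,\theta$, which is at most $(Cq)^{p^2/8}$ with a larger $C$.
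\end{proof}

The next lemma continues $U$ far beyond the disc provided by Lemma~\ref{lem:lead}. This is possible because \eqref{ODE} involves $X$ only at the point $q\xi$.

\begin{lemma}\label{lem:cont}
There is a $\delta>0$ such that for every $R\ge1$ the function $U$ is analytic in the complex variables $|t|\le R$, $|q|\le\delta/(Re^R)$, and satisfies $|U|\le R$ there. Consequently the coefficient $U_{m,n}$ of $q^mt^n$ in $U$ obeys
\begin{equation}
|U_{m,n}|\le R^{1-n}\big(Re^R/\delta\big)^m\qquad\text{for all }R\ge1 .
\label{Cauchy}
\end{equation}
\end{lemma}

\begin{proof}
Write $v=1-\tau+\tau\phi_1$ and $\xi=\tau e^{\phi_2-\tau}$. By Lemma~\ref{lem:lead} and \eqref{tau} there is an $r_1\in(0,1)$ such that $\phi_1$ and $\phi_2$ are analytic for $|\tau|\le r_1$ and small $|q|$. They vanish at $q=0$, so they are $O(q)$ there. The system \eqref{ODE} becomes
\[
\frac{d\phi_1}{d\tau}=\frac1{\tau^2}\left[v\Big(\frac Y{c^2}-1\Big)-\Big(\frac1{c^2Y}-1\Big)\right],\qquad
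\frac{d\phi_2}{d\tau}=\phi_1,\qquad Y=X(q\xi).
\]

We continue the solution along a ray, with $s=|\tau|\in[r_1,R]$. As long as $|\phi_1|,|\phi_2|\le1$, we have $|v|\le Cs$ and $|q\xi|\le|q|se^{s+1}\le e\delta$. For small $\delta$ this is less than $r/2$. The right side of the system is then analytic, and
\[
|Y-1|+|DY|+|c^2-1|\le C|q|\,se^s .
\]
Thus $|d\phi_1/d\tau|\le C|q|e^s$. Two integrations give $|\phi_1|+|\phi_2|\le C|q|e^s\le C\delta$, with $C$ independent of $R$. If $C\delta<1$, the solution therefore exists up to $s=R$ on every ray. It depends analytically on the end point of the ray and on $q$, so it is analytic on the whole polydisc.

By \eqref{N}, $|N-1|\le|Y-1|+C|v||DY|\le C\delta R\le R$ on $|\tau|=R$, for small $\delta$. The maximum principle gives the same bound inside, and Cauchy's estimate gives \eqref{Cauchy}.
\end{proof}

\begin{lemma}\label{lem:dom}
The majorization \eqref{dom} holds for all sufficiently small $q>0$.
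\end{lemma}

\begin{proof}
Fix $n\ge1$. By \eqref{UF}, $(U-W)_n=\sum_{m\ge2}U_{m,n}q^m$. We split the sum at $m=n/R_1$, where $R_1\ge3$ is an absolute constant chosen below.

First let $2\le m\le n/R_1$. Take $R=n/m-2\ge R_1-2$ in \eqref{Cauchy}. Then $mR=n-2m$ is a positive integer, and
\[
|U_{m,n}|\le\delta^{-m}R^{1-m}(e/R)^{mR}.
\]
Since $t^2e^t\ll F$, and $s!\le e\sqrt s\,(s/e)^s$ for integers $s\ge1$,
\[
(F^m)_n\ge\frac{m^{mR}}{(mR)!}\ge\frac{(e/R)^{mR}}{e\sqrt{mR}} .
\]
As $m-3/2\ge m/4$ for $m\ge2$, we obtain
\[
\frac{|U_{m,n}|}{(F^m)_n}\le e\sqrt m\,\delta^{-m}R^{3/2-m}\le e\sqrt m\,\big(\delta(R_1-2)^{1/4}\big)^{-m}.
\]
Fix $R_1$ so large that the right side is at most $\frac128^{-m}$ for all $m\ge2$. These values of $m$ then contribute at most $\frac12\sum_m8^{-m}(W^m)_n$.

The remaining indices are $m\ge m_0=\max(2,\lfloor n/R_1\rfloor+1)$. Let $l=\lfloor m_0/2\rfloor$. Then $2l\le m_0\le3l$ and $1\le l\le n\le3R_1l$. If $eq/\delta\le1/2$, then \eqref{Cauchy} with $R=1$ gives
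\[
\sum_{m\ge m_0}|U_{m,n}|q^m\le2\,(eq/\delta)^{2l}.
\]
Since $te^t\ll F$,
\[
(W^l)_n\ge q^l\,\frac{l^{\,n-l}}{(n-l)!}\ge q^l\Big(\frac ln\Big)^{n}\ge q^l\,(3R_1)^{-3R_1l}.
\]
Hence the remaining indices contribute at most $\frac128^{-l}(W^l)_n$, provided that $32e^2\delta^{-2}(3R_1)^{3R_1}q\le1$. This condition does not depend on $n$. Adding the two contributions proves \eqref{dom}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMV} M. Berti, L. Corsi, A. Maspero and P. Ventura, \emph{Infinitely many isolas of modulational instability for Stokes waves}, arXiv:2405.05854.

\bibitem{BCMV2} M. Berti, L. Corsi, A. Maspero and P. Ventura, \emph{On higher order isolas of unstable Stokes waves}, arXiv:2501.01390.

\bibitem{BMR} M. Berti, A. Maspero and A. M. Radakovic, \emph{McLean resonances and $3d$ spectral instability of Stokes waves}, arXiv:2607.01939.

\bibitem{BMV3} M. Berti, A. Maspero and P. Ventura, \emph{Benjamin--Feir instability of Stokes waves in finite depth}, Arch. Ration. Mech. Anal. 247 (2023), Paper No. 91.

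\bibitem{BMV} M. Berti, A. Maspero and P. Ventura, \emph{First isola of modulational instability of Stokes waves in deep water}, EMS Surv. Math. Sci.; arXiv:2401.14689.

\bibitem{CDT} R. Creedon, B. Deconinck and O. Trichtchenko, \emph{High-frequency instabilities of Stokes waves}, J. Fluid Mech. 937 (2022), A24.

\bibitem{DO} B. Deconinck and K. Oliveras, \emph{The instability of periodic surface gravity waves}, J. Fluid Mech. 675 (2011), 141--167.

\bibitem{HC} B. He and J. Cao, \emph{Sharp spectral comparison and detuning for co-periodic perturbations of deep-water Stokes waves}, arXiv:2611.38738.

\bibitem{HHY} T.-Y. Hsiao, V. M. Hur and Z. Yang, \emph{Unstable Stokes waves in constant vorticity flows of finite depth}, arXiv:2611.04509.

\bibitem{HY} V. M. Hur and Z. Yang, \emph{Unstable Stokes waves}, Arch. Ration. Mech. Anal. 247 (2023), Paper No. 62.

\bibitem{KDT} R. Koll\'ar, B. Deconinck and O. Trichtchenko, \emph{Direct characterization of spectral stability of small-amplitude periodic waves in scalar Hamiltonian problems via dispersion relation}, SIAM J. Math. Anal. 51 (2019); arXiv:1906.04453.

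\bibitem{MS} R. S. MacKay and P. G. Saffman, \emph{Stability of water waves}, Proc. Roy. Soc. London A 406 (1986), 115--125.

\bibitem{Us} N. S. Ussembayev, \emph{Exact solution for progressive gravity waves on the surface of a deep fluid}, arXiv:1903.11909.

\bibitem{Wi} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\bibitem{Wu} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}, Invent. Math. 130 (1997), 39--72.

\end{thebibliography}

\end{document}
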